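# Isolated points on $X_1(p^aq^b)$ without classifying Galois images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourdon proved that only finitely many rational $j$-invariants come from isolated points on the curves $X_1(p^aq^b)$. Her proof uses the computer-assisted classifications of mod $p$ and $p$-adic Galois images. We replace these classifications by one elementary lemma on the orbits of subgroups of small index in $\mathrm{GL}_2(\mathbb Z_p)$. Our argument also gives her polynomial bound on torsion.

## 1. Introduction

Let $x$ be a closed point of degree $d$ on $X=X_1(N)/\mathbb Q$, and let $\Phi:\operatorname{Sym}^dX\to\operatorname{Jac}X$ be the Abel–Jacobi map.

- The point $x$ is *$\mathbb P^1$-parameterized* if $\Phi(x)=\Phi(y)$ for some $y\ne x$ in $(\operatorname{Sym}^dX)(\mathbb Q)$.
- It is *AV-parameterized* if $\Phi(x)+A\subseteq\operatorname{im}\Phi$ for some abelian subvariety $A$ of positive rank.
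- It is *isolated* if neither holds.

Bourdon, Ejder, Liu, Odumodu and Viray [BELOV] showed that, under Serre's uniformity conjecture, only finitely many $j\in\mathbb Q$ lie below isolated points of the curves $X_1(N)$. For prime power level this is unconditional, by Ejder [Ej] and Bourdon–Ejder [BE]. The main theorem of [Bo] treats two primes.

**Theorem 1 (Bourdon).** *Only finitely many $j\in\mathbb Q$ lie below an isolated point of some $X_1(p^aq^b)$, where $p,q$ range over all primes and $a,b$ over all non-negative integers.*

The same paper improves torsion bounds of Clark–Pollack [CP] and Bourdon–Genao [BG].

**Theorem 2 (Bourdon).** *For each $\epsilon>0$ there is $C_\epsilon$ such that every non-CM elliptic curve $E$ over a number field $F$ with $j(E)\in\mathbb Q$ satisfies*
$$\exp E(F)_{\rm tors}\le C_\epsilon[F:\mathbb Q]^{1/2+\epsilon},\qquad \#E(F)_{\rm tors}\le C_\epsilon[F:\mathbb Q]^{1+\epsilon}.$$

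**The previous proof.** To our knowledge, the proof of Theorem 1 in [Bo] is the only one. Besides the theorems (A) and (B) of §2, it uses:

- the classification of mod $p$ images for small $p$, due to Zywina and to Balakrishnan–Dogra–Müller–Tuitman–Vonk;
- the classifications of $2$-adic and $3$-adic images and part of the $5$-adic one, due to Rouse, Sutherland, Zureick-Brown and others, followed by orbit computations for the listed groups;
- the theorems of Furio–Lombardo and Furio on non-split Cartan images, and Smith's ramification theorem;
- the prime power case [BE];
- the uniform open image theorem of Cadoret–Tamagawa;
- Faltings's theorem on subvarieties of abelian varieties.

**What is new.** We prove both theorems in full, with no computer calculation, using nothing on this list and no result of [Bo]. The one substantial input we add is Abramovich's gonality bound. With the Mordell conjecture, it shows that the Galois image at the small primes has index at most $228$ for all but finitely many $j$. Two estimates then suffice.

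1. At a small prime, this index bound and (B) force every orbit to contain at least $1/4$ of the points of a given order (Lemma 1). This is the main new step, and it replaces all the classifications.
2. A large prime reduces this proportion by a factor of at most $3$ (Lemma 2). The factor in [Bo] is $6$. We gain by making a local quadratic twist.

By Riemann–Roch, an orbit containing $\frac14\cdot\frac13=\frac1{12}$ of the points is not isolated. The use of (B), of ramification at the large prime, and of the final comparison with the genus follows [Bo].

## 2. Notation and quoted results

Let $E/\mathbb Q$ be a non-CM elliptic curve, and identify $E_{\rm tors}$ with $(\mathbb Q/\mathbb Z)^2$. Let $G_E\le\mathrm{GL}_2(\hat{\mathbb Z})$ be generated by $-1$ and the image of Galois. This group has surjective determinant, and up to conjugacy it depends only on $j(E)$.

There are $\psi(N)=N^2\prod_{p\mid N}(1-p^{-2})$ points of order $N$. For such a point $P$, put
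$$\delta(P)=|G_EP|/\psi(N).$$
The geometric points of $X_1(N)$ above $j(E)$ are the points of order $N$ up to sign. So the closed point $x=[E,P]$ satisfies
$$\deg x=\delta(P)\,d_N,\qquad\text{where } d_N=\deg\big(X_1(N)\to X(1)\big)\ge\psi(N)/2. \tag{1}$$

Call a prime *small* if it is at most $37$, and *large* otherwise. Call a large prime $q$ *non-split* for $E$ if the mod $q$ representation is not surjective. We quote three arithmetic results.

**(A)** (Mazur [Ma], Serre [S3], Bilu–Parent–Rebolledo [BPR].) At a non-split prime $q$, the mod $q$ image lies in the normalizer of a non-split Cartan subgroup $\mathbb F_{q^2}^\times$. This normalizer has order $2(q^2-1)$.

**(B)** (Lemos [L1, Thm. 1.1], [L2, Thm. 1.4].) If $E$ has a non-split prime, then for no prime $p$ does the mod $p$ image lie in a Borel subgroup or in the normalizer of a split Cartan subgroup. Hence every Galois orbit of lines in $E[p]$ has at least three elements.

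**(C)** Let $H\le\mathrm{GL}_2(\hat{\mathbb Z})$ be open, contain $-1$ and have surjective determinant. Suppose the modular curve $X_H$ has infinitely many rational points. By Faltings [Fa], $X_H$ is $\mathbb P^1$ or an elliptic curve of positive rank, so its gonality is at most $2$. By Abramovich [Ab, Thm. 0.1], the gonality is at least $7/800$ times the index of $H$. So the index is at most $228$.

We also use three standard facts of group theory.

**(G1)** A proper irreducible subgroup of $\mathrm{GL}_2(\mathbb F_p)$ with surjective determinant has order prime to $p$. Its projective image is cyclic, dihedral, $A_4$, $S_4$ or $A_5$ [S2, §2].

**(G2)** For $p\ge5$, a closed subgroup of $\mathrm{GL}_2(\mathbb Z_p)$ that surjects onto $\mathrm{GL}_2(\mathbb F_p)$ contains $\mathrm{SL}_2(\mathbb Z_p)$ [S1, IV.3.4].

**(G3)** Let $q\ge7$ be a prime not dividing $m$. A subgroup of $\mathrm{GL}_2(\mathbb Z/m)\times\mathrm{GL}_2(\mathbb Z/q^b)$ that surjects onto $\mathrm{GL}_2(\mathbb F_q)$ contains $1\times\mathrm{SL}_2(\mathbb Z/q^b)$ [BELOV, Prop. 3.2].

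## 3. Orbits at a small prime

The idea is that a small orbit forces a large index. Losing a factor $p$ in the orbit costs a factor $p^3$ in the index.

**Lemma 1.** *Let $G\le\mathrm{GL}_2(\mathbb Z_p)$ be open of index at most $228$, contain $-1$ and have surjective determinant. Suppose every $G$-orbit of lines in $\mathbb F_p^2$ has at least three elements. Then, for every $n\ge 1$, each $G$-orbit of vectors of order $p^n$ in $(\mathbb Z/p^n)^2$ has at least $\psi(p^n)/4$ elements.*

*Proof.* Fix a primitive vector $w\in\mathbb Z_p^2$, with reduction $\bar w$ modulo $p$. Let $G_n$ be the image of $G$ in $\mathrm{GL}_2(\mathbb Z/p^n)$, let $\mu_n$ be its index, and put $\delta_n=|G_nw|/\psi(p^n)$. Write the kernel of $G_{n+1}\to G_n$ as $1+p^nW_n$. Then $W_n$ is a subspace of $M_2(\mathbb F_p)$ stable under conjugation by $G$, and
$$\mu_{n+1}=\mu_n\,\frac{p^4}{|W_n|},\qquad \delta_{n+1}\ge\delta_n\,\frac{|W_n\bar w|}{p^2}. \tag{2}$$

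*Step 1: $\dim W_n\bar w=\min(\dim W_n,2)$.* This is clear unless some nonzero $A\in W_n$ kills $\bar w$. Such an $A$ has kernel $\ell=\langle\bar w\rangle$ and image a line $\ell'$. Suppose $W_n\bar w$ lies in a line $\ell''$. At most a third of the $g\in G_1$ satisfy $g\ell=\ell$, and at most a third satisfy $g\ell'=\ell''$. For any other $g$, the vector $gAg^{-1}\bar w$ spans $g\ell'\neq\ell''$, a contradiction. So $W_n\bar w=\mathbb F_p^2$.

*Step 2: every $W_n$ is nonzero.* Taking $p$-th powers gives $W_n\subseteq W_{n+1}$ whenever $p^n>2$.

For odd $p$, it is therefore enough to treat $W_1$. If $W_1=0$, then $G_1\cong G_2$ has a quotient of order $p$, through the determinant modulo $p^2$. By (G1), $G_1=\mathrm{GL}_2(\mathbb F_p)$. But the abelianization of this group has order $p-1$.

For $p=2$, we have $W_1\ne0$ because $-1\in G$. Suppose $W_2=0$. Since $(1+2A)^2=1+4(A+A^2)$, every element of $W_1$ is idempotent. The surjection $\det:G_3\to(\mathbb Z/8)^\times$ kills $-1$, so $8$ divides $|G_3|=|G_1||W_1|$. As $|G_1|$ divides $6$, the space $W_1$ contains a non-scalar $A$. For each $g\in G$, the matrix $gAg^{-1}-A$ is an idempotent of trace $0$, hence a scalar. So $G$ preserves the pair of eigenlines of $A$, contrary to hypothesis.

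*Step 3: counting.* Let $k$ be the number of $n$ with $\dim W_n=1$. By (2) and Steps 1 and 2,
$$\mu_1p^{3k}\le228\qquad\text{and}\qquad\delta_n\ge\delta_1p^{-k}\ \text{ for all } n.$$
If $p\le3$, there are at most four lines, so $G$ is transitive on them. Since $-1\in G$, this gives $\delta_1=1$. For $p=2$ we get $k\le2$, and for $p=3$ we get $k\le1$. In both cases $\delta_n\ge1/4$.

Let $p\ge5$. If $\mu_1=1$, then $\delta_n=1$ by (G2). Otherwise $\mu_1p^3\ge250$, so $k=0$, and it remains to show $\delta_1\ge1/4$.

*Step 4: $\delta_1\ge1/4$ when $p\ge5$ and $\mu_1>1$.* Let $Z$ be the group of scalars in $G_1$, and put $\bar G=G_1/Z$. We first show that $Z=\mathbb F_p^\times$. If $\bar G$ is cyclic, then $G_1$ is abelian and irreducible. It then lies in a copy of $\mathbb F_{p^2}^\times$, and so contains $g^{p+1}=\det g$ for each $g\in G_1$. The other groups in (G1) have no cyclic quotient of order greater than $3$. The determinant maps $\bar G$ onto the cyclic group $\mathbb F_p^\times/Z^2$, of order $2[\mathbb F_p^\times:Z]$, so again $Z=\mathbb F_p^\times$.

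Thus $\delta_1=s/(p+1)$, where $s\ge3$ is the size of the orbit of $\langle\bar w\rangle$. The stabilizer of this line in $\bar G$ has order prime to $p$, so it fixes a second line and acts freely on the remaining lines. Hence $|\bar G|\le s(s-1)$. If $\delta_1<1/4$, then $p-1\ge4s$ because $p$ is odd, and
$$\mu_1=\frac{(p-1)p(p+1)}{|\bar G|}\ge\frac{64s^2}{s-1}\ge256,$$
a contradiction. ∎

## 4. Orbits at a large prime

The Newton polygon computation below is classical; compare [S2, §1], [Sm] and [Fu].

**Lemma 2.** *Let $q$ be large, let $P$ have order prime to $q$, and let $Q$ have order $q^b$ with $b\ge1$. Then $\delta(P+Q)\ge\delta(P)/3$. If the mod $q$ representation is surjective, then $\delta(P+Q)=\delta(P)$.*

*Proof.* The surjective case follows from (G3), since $\mathrm{SL}_2(\mathbb Z/q^b)$ is transitive on points of order $q^b$. So let $q$ be non-split, and let $v$ be the valuation on $\overline{\mathbb Q}_q$ with $v(q)=1$.

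Write $E:y^2=x^3+a_4x+a_6$. The number $r=\min(v(a_4)/2,\,v(a_6)/3)$ has denominator $e\le3$. Put $L=\mathbb Q_q(q^{1/e})$, choose $u\in L$ with $v(u)=r$, and form the quadratic twist
$$E':\ y^2=x^3+a_4u^{-2}x+a_6u^{-3}.$$
Both coefficients are integral and at least one is a unit, so $E'/L$ has good or multiplicative reduction. Twisting changes the Galois action only by signs. Hence the inertia group $I$ of $L$ acts on $E'_{\rm tors}\cong E_{\rm tors}$ through a subgroup of $G_E$.

*The reduction is supersingular.* Otherwise every element of $I$ has eigenvalue $1$ on $E'[q]$. By (A), its square lies in $\mathbb F_{q^2}^\times$ and fixes a nonzero vector, so is trivial. But the determinant is the cyclotomic character, which has order at least $(q-1)/3>2$ on $I$.

So $I$ fixes $P$, and the $q$-power torsion lies in the formal group of $E'$. By the valuation of a point we mean that of its formal parameter. The series $[q](T)=\sum c_iT^i$ has $c_1=q$, $v(c_{q^2})=0$, and $v(c_i)\ge1/3$ for $i<q^2$.

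*Points of order $q$ have valuation $1/(q^2-1)$.* Their valuations sum to $1$, so it is enough to show that they are equal. Suppose not, and let $\lambda$ be the least. The points of valuation greater than $\lambda$, together with $0$, form a subgroup of order $q$. The Newton polygon therefore has vertices $(1,1)$, $(q,v(c_q))$ and $(q^2,0)$, and
$$\lambda=\frac{v(c_q)}{q^2-q}\qquad\text{with } v(c_q)\in\{\tfrac13,\tfrac12,\tfrac23\}.$$
So $q$ divides the ramification index of $L(E'[q])/L$, contradicting (A).

If $0<v(t)<1/3$, the Newton polygon of $[q](T)-t$ joins $(0,v(t))$ to $(q^2,0)$ by a single segment. So each further division by $q$ divides the valuation by $q^2$, and $Q$ has valuation $1/\psi(q^b)$. The size of $IQ$ is the ramification index of $L(Q)/L$, which is therefore at least $\psi(q^b)/e$.

The fibres of $G_E(P+Q)\to G_EP$ have equal size, and one of them contains $P+IQ$. Hence
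$$\delta(P+Q)\ge\delta(P)/e, \tag{3}$$
and $e\le 3$. ∎

## 5. Points that move

Let $\mathcal G=\prod_{p\le37}\mathrm{GL}_2(\mathbb Z_p)$, and let $H_E$ be the image of $G_E$ in $\mathcal G$. We identify subgroups of $\mathcal G$ with their preimages in $\mathrm{GL}_2(\hat{\mathbb Z})$. Call $H\le\mathcal G$ *rich* if it is open, contains $-1$, has surjective determinant, and $X_H(\mathbb Q)$ is infinite.

The next lemma is a standard application of the Mordell conjecture; compare [Ar].

**Lemma 3.** *The group $H_E$ is rich for all but finitely many $j(E)$.*

*Proof.* Each open $H\le\mathcal G$ has an open normal subgroup that is a finite product of finitely generated pro-$p$ groups. So the Frattini subgroup of $H$ is open, and $H$ has only finitely many maximal open subgroups [S4, §10.6]. By iteration, $\mathcal G$ has finitely many open subgroups of index at most $228$. By (C), there are finitely many rich groups.

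The group $\mathcal G$ is rich. If $H_E$ is not, choose a minimal rich $H\supset H_E$ and a maximal open subgroup $H'\subsetneq H$ containing $H_E$. Then $H'$ lies in a finite list, and $X_{H'}(\mathbb Q)$ is finite by the minimality of $H$. Since $j(E)\in j(X_{H'}(\mathbb Q))$, the lemma follows. ∎

Part (b) of the next lemma is a variant of Terao's single-sink theorem [Te].

**Lemma 4.** *The point $x=[E,P]\in X_1(N)$ is not isolated if either*

*(a) $\delta(P)\ge1/12$, or*

*(b) $H_E$ is rich and no non-split prime divides $N$.*

*Proof.* (a) The genus $g$ of $X_1(N)$ is less than $d_N/12$. Indeed, $g=0$ for $N\le3$. For $N\ge4$ there are at least three cusps, so the genus formula gives $g\le 1+d_N/12-3/2$. By (1), $\deg x>g$, and $x$ is $\mathbb P^1$-parameterized by Riemann–Roch.

(b) Let $H$ be $H_E$, viewed in $\mathrm{GL}_2(\hat{\mathbb Z})$. The surjective case of Lemma 2, applied to each large prime dividing $N$, gives $HP=G_EP$. A non-cuspidal point of $X_H$ is an elliptic curve $E'$ with an $H$-orbit of isomorphisms $\alpha:E'_{\rm tors}\to(\mathbb Q/\mathbb Z)^2$. Define
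$$\varphi:X_H\to\operatorname{Sym}^{\deg x}X_1(N),\qquad (E',\alpha)\mapsto\sum_{R\in HP/\pm1}(E',\alpha^{-1}R).$$
This is the $\mathbb Q$-morphism given by the correspondence $X_H\leftarrow X_K\to X_1(N)$, where $K$ is the stabilizer of $\{\pm P\}$ in $H$. It sends the rational point $z=(E,\mathrm{id})$ to $x$.

If $\Phi\circ\varphi$ is constant, choose $z'\in X_H(\mathbb Q)$ with $j(z')\ne j(E)$. Then $\varphi(z')\ne x$, so $x$ is $\mathbb P^1$-parameterized. Otherwise $X_H$ is not $\mathbb P^1$, so by (C) it is an elliptic curve of positive rank, with origin $z$. The image of $\Phi\circ\varphi$ is then $\Phi(x)+A$ with $A$ isogenous to $X_H$, so $x$ is AV-parameterized. ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** Discard the thirteen rational CM $j$-invariants and the finitely many exceptions in Lemma 3. Let $x=[E,R]\in X_1(p^aq^b)$ lie above any other rational $j$-invariant. We show that $x$ is not isolated.

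By Lemma 4(b), we may assume that $q$ is non-split, $b\ge1$ and $p\ne q$. Write $R=P+Q$, with $P$ of order $p^a$ and $Q$ of order $q^b$.

If $p$ is large, Lemma 2 applied to $0+P$ gives $\delta(P)\ge1/3$. If $p$ is small, (B) and (C) show that the $p$-adic projection of $H_E$ satisfies the hypotheses of Lemma 1, so $\delta(P)\ge1/4$. (For $a=0$ we simply have $\delta(P)=1$.) In every case Lemma 2 gives
$$\delta(R)\ge\delta(P)/3\ge1/12,$$
and Lemma 4(a) applies. ∎

**Proof of Theorem 2.** The index $[\mathcal G:H_E]$ is bounded by an absolute constant $M$. This follows from Lemma 3 and (C), together with Serre's open image theorem [S2] for the finitely many exceptions. So $\delta(P)\ge1/M$ when the order of $P$ has only small prime factors. By Lemma 2, a point $P$ of any order $N$ has $\delta(P)\ge3^{-\omega(N)}/M$, where $\omega(N)$ is the number of primes dividing $N$.

Now let $E/F$ be as in the theorem, and put $N=\exp E(F)_{\rm tors}$. A point of order $N$ in $E(F)$ gives a closed point of $X_1(N)$ above $j(E)\in\mathbb Q$, of degree at most $[F:\mathbb Q]$. Apply (1) to a curve over $\mathbb Q$ with this $j$-invariant. Since $\psi(N)\ge N^2/\zeta(2)$ and $3^{\omega(N)}\ll_\eta N^\eta$ for every $\eta>0$, we get
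$$[F:\mathbb Q]\ \ge\ \frac{\psi(N)}{2M\cdot3^{\omega(N)}}\ \gg_\eta\ N^{2-\eta}.$$
This is the bound on the exponent. The bound on the order follows from $\#E(F)_{\rm tors}\le N^2$. ∎

## 7. A complement

The proofs are now complete. We add that the split Cartan half of (B), namely [L2], can also be dropped.

In the proof of Theorem 1, suppose that $p$ is small and that $G_1$, in the notation of Lemma 1, is irreducible but preserves a pair of lines. Then $p$ is odd, $p\nmid|G_1|$ and $\mu_1\ge p(p+1)/2$. Since $H_E$ is rich and $X_{\rm split}^+(p)$ has genus at least $2$ for $p\ge11$, we have $p\le7$.

For odd $p$, Step 2 and the argument for scalars in Step 4 need only irreducibility. So $W_n\ne0$ and $\delta_1\ge2/(p+1)$. Because $G\bar w$ spans $\mathbb F_p^2$, we have $\dim W_n\le2\dim W_n\bar w$. Thus each layer in (2) loses at most a factor $p$, and each loss costs at least $p^2$ in the index.

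For $p=5,7$ we have $\mu_1p^2>228$, so $\delta(P)\ge1/4$ as before. For $p=3$ we have $\mu_1p^4>228$, so $\delta(P)\ge1/6$. In this last case the discriminant $\Delta$ of $E$ is a cube, because $\Delta^{1/3}\in\mathbb Q(E[3])$ [S2, §5.3] and $3\nmid|G_1|$. The twist in Lemma 2 has good reduction, so $r=v(\Delta)/6$ and $e\le2$. Then (3) again gives $\delta(R)\ge1/12$.

## References

[Ab] D. Abramovich, *A linear lower bound on the gonality of modular curves*, Int. Math. Res. Not. (1996), 1005–1011.

[Ar] K. Arai, *On uniform lower bound of the Galois images associated to elliptic curves*, J. Théor. Nombres Bordeaux 20 (2008), 23–43.

[BPR] Yu. Bilu, P. Parent, M. Rebolledo, *Rational points on $X_0^+(p^r)$*, Ann. Inst. Fourier 63 (2013).

[Bo] A. Bourdon, *On the finiteness of isolated $j$-invariants for $X_1(N)$*, arXiv:2608.19354.

[BE] A. Bourdon, Ö. Ejder, *Rational isolated $j$-invariants from $X_1(\ell^n)$ and $X_0(\ell^n)$*, arXiv:2506.19560.

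[BELOV] A. Bourdon, Ö. Ejder, Y. Liu, F. Odumodu, B. Viray, *On the level of modular curves that give rise to isolated $j$-invariants*, Adv. Math. 357 (2019).

[BG] A. Bourdon, T. Genao, *Uniform polynomial bounds on torsion from rational geometric isogeny classes*, arXiv:2409.08214.

[CP] P. L. Clark, P. Pollack, *Pursuing polynomial bounds on torsion*, Israel J. Math. 227 (2018).

[Ej] Ö. Ejder, *Isolated points on $X_1(\ell^n)$ with rational $j$-invariant*, arXiv:2201.09002.

[Fa] G. Faltings, *Endlichkeitssätze für abelsche Varietäten über Zahlkörpern*, Invent. Math. 73 (1983).

[Fu] L. Furio, *Effective bounds for adelic Galois representations attached to elliptic curves over the rationals*, arXiv:2412.10340.

[L1] P. Lemos, *Serre's uniformity conjecture for elliptic curves with rational cyclic isogenies*, Trans. Amer. Math. Soc. 371 (2019).

[L2] P. Lemos, *Some cases of Serre's uniformity problem*, Math. Z. 292 (2019).

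[Ma] B. Mazur, *Rational isogenies of prime degree*, Invent. Math. 44 (1978).

[S1] J.-P. Serre, *Abelian $\ell$-adic representations and elliptic curves*, Benjamin, 1968.

[S2] J.-P. Serre, *Propriétés galoisiennes des points d'ordre fini des courbes elliptiques*, Invent. Math. 15 (1972).

[S3] J.-P. Serre, *Quelques applications du théorème de densité de Chebotarev*, Publ. Math. IHÉS 54 (1981).

[S4] J.-P. Serre, *Lectures on the Mordell–Weil theorem*, 3rd ed., Vieweg, 1997.

[Sm] H. Smith, *Ramification in division fields and sporadic points on modular curves*, Res. Number Theory 9 (2023).

[Te] K. Terao, *Isolated points on modular curves*, arXiv:2412.13108.
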